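# ASYMPTOTIC CRITICAL VALUES AND NEWTON NON-DEGENERACY VIA RESCALING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Chen, Dias, Takeuchi and Tibăr which bounds the asymptotic critical values of a Newton non-degenerate polynomial mapping, and we recover their invertibility criterion. One rescaling argument covers real, complex and mixed mappings, without the Curve Selection Lemma.

## 1. Introduction

A polynomial mapping without singular points may fail to be invertible, as Pinchuk [Pi] showed in the real plane. The obstruction lies at infinity. For a mapping $F:\mathbb A^n\to\mathbb A^k$, where $\mathbb A=\mathbb R$ or $\mathbb C$, it is detected by Rabier's set $K_\infty(F)$ of *asymptotic critical values* [Ra], and one would like to locate this set from the monomials of $F$.

Bounds for the non-regular values at infinity in terms of Newton polyhedra were found by Némethi and Zaharia [NZ] for complex polynomial functions, and by Chen and Tibăr [CT] for *mixed* functions, that is, polynomials in $z$ and $\bar z$. Versions for mappings appeared in [Ng] and [CDT]. Chen, Dias, Takeuchi and Tibăr then introduced a non-degeneracy condition involving fewer faces and proved the following result [CDTT, Theorem 1.1]. Their condition and the sets $N(F)$ and $A(F)$ are recalled in Definitions 3.2 and 3.3.

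**Theorem 1.1.** *Let $F=(f_1,\dots,f_k):\mathbb A^n\to\mathbb A^k$, $n\ge k$, be a real, complex or mixed polynomial mapping which vanishes at the origin and is non-degenerate at infinity. Then*
$$K_\infty(F)\subset N(F)\cup A(F).$$

Our purpose is to give a simpler proof, in §4. It does not need the additional hypothesis of [CDTT] that $F$ depends effectively on every variable.

The theorem has three consequences, all drawn in [CDTT]. By the fibration theorem of [Ra], see also [KOS, Theorem 3.1], a polynomial mapping is a locally trivial fibration over the complement of $F(\operatorname{Sing}F)\cup K_\infty(F)$. We use this fact only for the next statement, where $B(F)$ is the *bifurcation locus*, the set of values at which local triviality fails.

**Corollary 1.2.** *Under the hypotheses of Theorem 1.1, $B(F)\subset F(\operatorname{Sing}F)\cup N(F)\cup A(F)$.* □

The second consequence, proved in §4.1, extends a theorem of Broughton [Br] to mappings.

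**Corollary 1.3.** *If, in Theorem 1.1, all the components $f_j$ are convenient, then $K_\infty(F)=\emptyset$.*

The third is an invertibility criterion, whose real polynomial case goes back to Bivià-Ausina [Bi]. Its first assertion is deduced in [CDTT], for semi-algebraic mappings, from [KOS, Proposition 3.1]. To keep this note self-contained we use instead the classical method of lifting segments, see [Pl] and [Ra].

**Theorem 1.4.** *A $C^1$ mapping $F:\mathbb A^n\to\mathbb A^n$ with $\operatorname{Sing}F=\emptyset$ and $K_\infty(F)=\emptyset$ is a global diffeomorphism. In particular, so is every mapping as in Corollary 1.3 with $k=n$ and $\operatorname{Sing}F=\emptyset$.*

*Proof.* We may assume $F(0)=0$. With the notation of §2, we have $\|dF(x)^{-1}\|=1/\nu(dF(x))$. Fix $w\in\mathbb A^n$. On the preimage of the segment $[0,w]$, the function $(1+\|x\|)\nu(dF(x))$ has a lower bound $\delta>0$, since otherwise a minimising sequence would yield a singular point or an asymptotic critical value. The maximal lift $\gamma_w$ of the path $t\mapsto tw$, $0\le t\le 1$, with $\gamma_w(0)=0$ therefore satisfies
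$$\|\gamma_w'\|\le\delta^{-1}\|w\|(1+\|\gamma_w\|).$$
By Gronwall's inequality it is bounded, hence Lipschitz, so it has a limit at the right end of its domain. Inverting $F$ near this limit shows that the domain is $[0,1]$. Put $g(w):=\gamma_w(1)$, so that $F\circ g=\mathrm{id}$.

Choose $0=t_0<\dots<t_r=1$ and open sets $U_i\supset\gamma_w([t_{i-1},t_i])$ on which $F$ is injective. For $w'$ near $w$ we still have $[t_{i-1}w',t_iw']\subset F(U_i)$ for all $i$, and $t_iw'\in F(U_i\cap U_{i+1})$ for $0<i<r$. The same local inverses thus piece together to give $\gamma_{w'}$, and $g=(F|_{U_r})^{-1}$ near $w$. Hence $g$ is $C^1$ and its image is open. This image equals $\{x\mid g(F(x))=x\}$, so it is also closed, and is therefore $\mathbb A^n$. Thus $g=F^{-1}$. Corollary 1.3 gives the second assertion. □

The proof of Theorem 1.1 in [CDTT] selects an analytic arc going to infinity and compares the orders of series along it. The related results of [CDT], [Ng] and the later [NPP] are proved in the same way. We keep instead the sequence which defines an asymptotic critical value. We rescale the coordinates of the source so that the sequence converges in the torus, and those of the target so that $F$ converges to a face truncation. An inequality of linear algebra then shows that the limit point is singular. The two proofs are compared in §5.

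The underlying picture is classical: a non-degeneracy condition is a condition on the boundary of a toric compactification [Kh]. Lemma 4.1 is an elementary form of the compactness of complete toric varieties, and we claim no novelty for its content. Similar splittings of a sequence into a bounded and a divergent part appear in [PSV, §1.1] and [JS, §2.1], and Anderson [An] sorts monomials by their growth along a subsequence. Our contribution is to observe that this splitting, together with Lemma 2.2, gives the whole of Theorem 1.1. Both lemmas are proved below.

## 2. Asymptotic critical values and linear rescaling

We regard $\mathbb A^n$ and $\mathbb A^k$ as real Euclidean spaces. All differentials are real linear maps, and $\operatorname{Sing}F$ is the set where $dF$ is not surjective. For a real linear map $T:\mathbb A^n\to\mathbb A^k$, let
$$\nu(T):=\min_{\|\varphi\|=1}\|T^*\varphi\|.$$
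The function $\nu$ is continuous, and it vanishes exactly when $T$ is not surjective. The real and Hermitian adjoints of a complex linear map coincide, so these conventions agree with the usual ones for complex mappings.

**Definition 2.1** ([Ra], [KOS]). For a $C^1$ mapping $F$, the set $K_\infty(F)$ consists of those $c\in\mathbb A^k$ for which some sequence $(x_l)$ in $\mathbb A^n$ satisfies
$$\|x_l\|\to\infty,\qquad F(x_l)\to c,\qquad (1+\|x_l\|)\,\nu(dF(x_l))\to0. \tag{1}$$

We need one standard inequality for singular values.

**Lemma 2.2.** *If $B$ and $D$ are linear automorphisms of $\mathbb A^k$ and $\mathbb A^n$ respectively, then $\nu(BTD)\le\|B\|\,\|D\|\,\nu(T)$.*

*Proof.* Take a unit vector $\varphi$ with $\|T^*\varphi\|=\nu(T)$ and put $\psi:=(B^*)^{-1}\varphi$. Then $\|\psi\|\ge1/\|B\|$ and $\|(BTD)^*\psi\|=\|D^*T^*\varphi\|\le\|D\|\,\nu(T)$. □

## 3. Newton polyhedra and face truncations

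Let $F=(f_1,\dots,f_k)$ be a real, complex or mixed polynomial mapping with $F(0)=0$. The *exponent* of a monomial $x^\alpha$ is $\alpha\in\mathbb N^n$, and that of a mixed monomial $z^\beta\bar z^\mu$ is $\beta+\mu$. Let $f_{j,\alpha}$ be the sum of the terms of $f_j$ with exponent $\alpha$. For $q\in\mathbb R^n$ put $D_q:=\operatorname{diag}(e^{-q_1},\dots,e^{-q_n})$. Since these entries are real, in all three settings we have
$$f_{j,\alpha}(D_qx)=e^{-\langle q,\alpha\rangle}f_{j,\alpha}(x). \tag{2}$$

The following definitions are those of [CDTT, §3].

**Definition 3.1.** Let $\operatorname{supp}f_j:=\{\alpha\mid f_{j,\alpha}\ne0\}$ and $E_j:=\{0\}\cup\operatorname{supp}f_j$. The *Newton polyhedron* $\Gamma_0(f_j)$ is the convex hull of $E_j$. The function $f_j$ is *convenient* if its support meets every coordinate axis.

By a *weight* we mean a vector $\mathbf p\in\mathbb Z^n$ with at least one negative coordinate. Let $\Delta^j_{\mathbf p}$ be the set of points of $\Gamma_0(f_j)$ where $\langle\mathbf p,\cdot\rangle$ is minimal, and put
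$$f_{\Delta^j_{\mathbf p}}:=\sum_{\alpha\in E_j\cap\Delta^j_{\mathbf p}}f_{j,\alpha},\qquad \Phi_{\mathbf p}:=(f_{\Delta^1_{\mathbf p}},\dots,f_{\Delta^k_{\mathbf p}}),$$
$$I_{\mathbf p}:=\{j\mid 0\notin\Delta^j_{\mathbf p}\},\qquad J_{\mathbf p}:=\{j\mid\Delta^j_{\mathbf p}=\{0\}\},$$
$$G_{\mathbf p}:=\{x\in(\mathbb A^*)^n\mid f_{\Delta^j_{\mathbf p}}(x)=0\text{ for all }j\in I_{\mathbf p}\}.$$
We write $I^c_{\mathbf p}$ for the complement of $I_{\mathbf p}$ in $\{1,\dots,k\}$. Note that $J_{\mathbf p}\subset I^c_{\mathbf p}$.

**Definition 3.2.** The mapping $F$ is *non-degenerate at infinity* if $(f_{\Delta^j_{\mathbf p}})_{j\in I_{\mathbf p}}$ has no singular point on $G_{\mathbf p}$, for every weight $\mathbf p$ with $I_{\mathbf p}\neq\emptyset$ and $J_{\mathbf p}=\emptyset$.

For such $F$, the set $G_{\mathbf p}$ is a manifold whenever $J_{\mathbf p}=\emptyset$. It is the whole torus $(\mathbb A^*)^n$ if $I_{\mathbf p}=\emptyset$.

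**Definition 3.3.** Let $F$ be non-degenerate at infinity. A point $c\in\mathbb A^k$ belongs to:

(a) $N(F)$, if there is a weight $\mathbf p$ with $J_{\mathbf p}\ne\emptyset$ such that $c_j=0$ for all $j\in J_{\mathbf p}$;

(b) $A(F)$, if there is a weight $\mathbf p$ with $J_{\mathbf p}=\emptyset$ and $I^c_{\mathbf p}\ne\emptyset$ such that $(c_j)_{j\in I^c_{\mathbf p}}$ is a critical value of
$$F_{\mathbf p}:=(f_{\Delta^j_{\mathbf p}})_{j\in I^c_{\mathbf p}}:G_{\mathbf p}\to\mathbb A^{|I^c_{\mathbf p}|}.$$

**Remark 3.4.** In [CDTT] the weights are grouped into finitely many cones $\sigma$ on which all the faces $\Delta^j_{\mathbf p}$ are constant, and the objects above are indexed by $\sigma$. As they depend only on the faces, indexing by weights gives the same condition and the same sets.

## 4. Proof of Theorem 1.1 and the convenient case

We first split a sequence in the torus into a rescaling and a convergent part.

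**Lemma 4.1.** *Let $S\subset\mathbb Z^n$ be finite, and let $x_l\in(\mathbb A^*)^n$ satisfy $\|x_l\|\to\infty$. After passing to a subsequence, one can write $x_l=D_{q_l}y_l$ with $q_l\in\mathbb R^n$ and $y_l\to y\in(\mathbb A^*)^n$, and find a weight $\mathbf p$, such that for every $s\in S$:*
$$\langle\mathbf p,s\rangle=0\ \Longrightarrow\ \langle q_l,s\rangle=0\text{ for all }l,\qquad\quad \langle\mathbf p,s\rangle>0\ \Longrightarrow\ \langle q_l,s\rangle\to+\infty. \tag{3}$$

*Proof.* Put $u_l:=(-\log|x_{l,1}|,\dots,-\log|x_{l,n}|)$. Pass to a subsequence along which $\langle u_l,s\rangle$ has a limit in $[-\infty,+\infty]$ for each $s\in S$. Let $S_0$ be the set of those $s$ for which the limit is finite, and let $V\subset\mathbb R^n$ be its linear span. Write
$$u_l=v_l+q_l,\qquad v_l\in V,\quad q_l\in V^\perp.$$
The sequence $v_l$ converges, because $\langle v_l,s\rangle=\langle u_l,s\rangle$ converges for all $s$ in the spanning set $S_0$. Hence $\langle q_l,s\rangle\to\pm\infty$ for $s\in S\setminus S_0$, while $\langle q_l,s\rangle=0$ for $s\in S_0$. The coordinates of $y_l:=D_{q_l}^{-1}x_l$ have moduli $e^{-v_{l,i}}$, so along a further subsequence $y_l$ converges in $(\mathbb A^*)^n$. As $\|x_l\|\to\infty$, it follows that $\min_i q_{l,i}\to-\infty$.

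For one fixed large $m$, the vector $q_m\in V^\perp$ therefore has a negative coordinate, and $\langle q_m,s\rangle$ has the sign of $\lim_l\langle q_l,s\rangle$ for every $s\in S\setminus S_0$. These finitely many strict inequalities persist near $q_m$. Rational points are dense in $V^\perp$, which is defined by integer equations. Take one close to $q_m$ and clear its denominators to obtain $\mathbf p$. □

The next statement requires no non-degeneracy.

**Proposition 4.2.** *Let $F$ be a real, complex or mixed polynomial mapping with $F(0)=0$, and let $c\in K_\infty(F)$. There are a weight $\mathbf p$ and a point $y\in G_{\mathbf p}\cap\operatorname{Sing}\Phi_{\mathbf p}$ such that $f_{\Delta^j_{\mathbf p}}(y)=c_j$ for all $j\in I^c_{\mathbf p}$.*

*Proof.* Take a sequence satisfying (1). The functions in (1) are continuous and the torus is dense, so we may assume $x_l\in(\mathbb A^*)^n$. Apply Lemma 4.1 to the set $S:=\bigcup_j\{\alpha-\beta\mid\alpha,\beta\in E_j\}$. Choose $a_j\in E_j\cap\Delta^j_{\mathbf p}$, taking $a_j=0$ for $j\in I^c_{\mathbf p}$, and put
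$$B_l:=\operatorname{diag}\big(e^{\langle q_l,a_1\rangle},\dots,e^{\langle q_l,a_k\rangle}\big),\qquad H_l:=B_l\circ F\circ D_{q_l}.$$
By (2), the $j$-th component of $H_l$ is
$$\sum_{\alpha\in E_j}e^{-\langle q_l,\alpha-a_j\rangle}f_{j,\alpha}.$$
By (3), the factor $e^{-\langle q_l,\alpha-a_j\rangle}$ equals $1$ if $\alpha\in\Delta^j_{\mathbf p}$ and tends to $0$ otherwise. Thus $H_l\to\Phi_{\mathbf p}$ coefficient by coefficient. Evaluating $H_l$ and $dH_l$ at $y_l$, we obtain
$$\Phi_{\mathbf p}(y)=\lim_l B_lF(x_l),\qquad d\Phi_{\mathbf p}(y)=\lim_l B_l\,dF(x_l)\,D_{q_l}. \tag{4}$$

The $j$-th entry of $B_l$ is the above factor for $\alpha=0$. It tends to $0$ for $j\in I_{\mathbf p}$ and equals $1$ for $j\in I^c_{\mathbf p}$. So the first equality in (4) says that $y\in G_{\mathbf p}$ and that $f_{\Delta^j_{\mathbf p}}(y)=c_j$ for $j\in I^c_{\mathbf p}$.

Moreover, $\|B_l\|\le1$ for large $l$. Since $y\in(\mathbb A^*)^n$, there is a constant $C$ with $\|D_{q_l}\|=\max_i|x_{l,i}|/|y_{l,i}|\le C\|x_l\|$. Lemma 2.2 and (1) now give
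$$\nu\big(B_l\,dF(x_l)\,D_{q_l}\big)\le C\|x_l\|\,\nu(dF(x_l))\to0.$$
By the second equality in (4), $\nu(d\Phi_{\mathbf p}(y))=0$, that is, $y\in\operatorname{Sing}\Phi_{\mathbf p}$. □

*Proof of Theorem 1.1.* Let $c\in K_\infty(F)$, and take $\mathbf p$ and $y$ from Proposition 4.2. For $j\in J_{\mathbf p}$ we have $c_j=f_{\Delta^j_{\mathbf p}}(y)=f_j(0)=0$. Hence $c\in N(F)$ if $J_{\mathbf p}\ne\emptyset$.

Suppose that $J_{\mathbf p}=\emptyset$. Write $\Phi_{\mathbf p}=(g,h)$, where $g$ collects the components indexed by $I_{\mathbf p}$ and $h$ the others. The map $dg(y)$ is surjective, by non-degeneracy if $I_{\mathbf p}\neq\emptyset$ and trivially otherwise, whereas $(dg(y),dh(y))$ is not. Therefore $I^c_{\mathbf p}\ne\emptyset$, and the restriction of $dh(y)$ to $\ker dg(y)=T_yG_{\mathbf p}$ is not surjective. So $h(y)=(c_j)_{j\in I^c_{\mathbf p}}$ is a critical value of $F_{\mathbf p}$, and $c\in A(F)$. □

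**4.1. Proof of Corollary 1.3.** Let $\mathbf p$ be a weight, with $p_i<0$. Each $\operatorname{supp}f_j$ contains a non-zero point of the $i$-th axis, at which $\langle\mathbf p,\cdot\rangle$ is negative. Hence $0\notin\Delta^j_{\mathbf p}$ for all $j$, so $I^c_{\mathbf p}=J_{\mathbf p}=\emptyset$. Both $N(F)$ and $A(F)$ are thus empty, and Theorem 1.1 applies. □

## 5. Comparison with the proof by arcs and an example

The proof in [CDTT, §4] has four ingredients which are absent from ours.

(a) *The Curve Selection Lemma at infinity.* It supplies an analytic arc, along which the coordinates and the multipliers realising $\nu$ are expanded in series. Lemma 4.1 takes its place, and uses only the Bolzano–Weierstrass theorem and linear algebra. No semi-algebraic geometry remains.

(b) *The restriction to a coordinate subspace.* Some coordinates of the arc may vanish identically. In [CDTT] they receive large auxiliary weights, the faces of the restricted polynomials are identified with faces of the original ones, and the resulting point is moved into the torus. Here the sequence is put in the torus at the outset, by continuity.

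(c) *The comparison of orders.* The orders of the multipliers are combined with the weighted degrees of the $f_j$, in order to select the components which enter a linear relation. Lemma 2.2 replaces this step.

(d) *The expression of $\nu$ by derivatives in $z$ and $\bar z$, taken from [CT].* It ties the written proof to the mixed case, and the real case requires a parallel argument. Our proof uses the monomials only through (2), which is the same in the three settings.

The following example shows both rescalings at work.

**Example 5.1.** Let $F(X,Y,Z)=(X+Y-Z,\ X^2Y^2-2YZ)$. Fix $a\in\mathbb A$ and consider, for large $l$, the points
$$x_l=\Big(l,\ \frac{l-a}{l^2-1},\ l-a\Big).$$
Then $F(x_l)\to(a,-1)$. At $x_l$ we have $df_2-2Y\,df_1=2Y(XY-1)\,dX$, whose norm is $o(1/l)$. Hence $(a,-1)\in K_\infty(F)$.

Take $\mathbf p=(-1,1,-1)$, $D_{q_l}=\operatorname{diag}(l,1/l,l)$ and $B_l=\operatorname{diag}(1/l,1)$. Then $y_l\to(1,1,1)$ and
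$$H_l=(X+l^{-2}Y-Z,\ X^2Y^2-2YZ)\ \longrightarrow\ \Phi_{\mathbf p}=(X-Z,\ X^2Y^2-2YZ).$$
Here $I_{\mathbf p}=\{1\}$ and $J_{\mathbf p}=\emptyset$. On $G_{\mathbf p}=\{X=Z\}\cap(\mathbb A^*)^3$ we have $F_{\mathbf p}=(XY-1)^2-1$. The point $(1,1,1)$ is critical for this function, with critical value $-1$.
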